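\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the stretching limit for FENE polymers]
{A short proof of the turbulent stretching limit for FENE polymers
via independence of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butori and Tahraoui studied FENE polymers in a white-in-time random flow with
space-scale $N^{-1}$ and time-scale $\tau$. They proved that the polymer density
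converges weakly to an explicit deterministic profile as $N\uparrow\infty$ and
then $\tau\downarrow0$. We give a shorter proof of their theorem, both with and
without a cut-off on the stretching. In the frame of the fluid, the degenerate
stochastic Fokker--Planck equation becomes coercive, so that existence, pathwise
uniqueness and uniform bounds follow from one inequality. Solutions at well
separated scales are independent, so that the weak limit is the limit of the
expectations. A single deterministic lemma identifies this limit and also
removes the cut-off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polymer carried by a turbulent fluid is elongated by the velocity gradient and
pulled back by its own elasticity. For a Hookean spring, this competition
produces a power-law distribution of lengths \cite{BFL}. For the
\textit{Finitely Extensible Nonlinear Elastic} (FENE) spring, the distribution
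was computed in \cite{AV} by averaging over the flow. Butori and Tahraoui
\cite{BT} derived it rigorously from the stochastic kinetic equation. The purpose
of this note is to simplify their proof.

\subsection{The FENE model}
A dumbbell has a position $x\in\T^2=(\mathbb R/2\pi\mathbb Z)^2$ and an
end-to-end vector $r$ in the unit disc $D$. In an incompressible velocity field
$v$, the density of dumbbells satisfies
\[
\partial_tf+v\cdot\nabla_xf+(\nabla_xv\,r)\cdot\nabla_rf
=\frac1\beta\Div_r\Big(\frac{\kappa r}{1-|r|^2}f+\nabla_rf\Big),
\]
with no flux through $\partial D$. Here $\kappa>0$ is the spring constant and
$\beta>0$ the relaxation time. The velocity is a Stratonovich noise with
intensity $\lambda>0$ and time-scale $\tau$, carried by the Fourier modes
$N\le|k|\le2N$. We write $\beta=\zeta\tau$, keep $\zeta>0$ fixed, and set
\[
\alpha=\frac{\zeta\lambda}{2},\qquad h=\frac{\kappa}{2(1+\alpha)},\qquad
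\M_0(r)=\frac1{\mathbf Z}\Big(\frac{1-|r|^2}{1+\alpha|r|^2}\Big)^h,
\qquad\int_D\M_0\,dr=1 .
\]

\subsection{The main result}
The theorem of \cite{BT} states that the density converges weakly to
$\rho_0(x)\M_0(r)$, where $\rho_0$ is the initial density of positions. If
$\kappa>2$ and $\alpha$ is small, the limits are $N\uparrow\infty$ and then
$\tau\downarrow0$. For general parameters, the stretching is switched off within
distance $\eps$ of $\partial D$, and the limit $\eps\downarrow0$ is taken between
the other two. Theorem~\ref{thm:main} below contains both statements. Our proof
rests on three observations.

\begin{enumerate}
\item \textit{The degeneracy is due to the choice of frame.} Composition with the
flow of $v$ removes every derivative in $x$ and preserves every norm that we use.
What remains is a standard coercive equation.
\item \textit{Separated scales are independent.} For $N'>2N$, the solutions at
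levels $N$ and $N'$ are driven by disjoint families of Brownian motions. Their
fluctuations are orthogonal in $L^2(\Omega)$, and therefore tend weakly to zero.
\item \textit{It is enough to bound the flux.} A limit of solutions is identified
by the flux inside $D$, where nothing is singular. This handles
$N\uparrow\infty$ and $\eps\downarrow0$ with one lemma.
\end{enumerate}

The first observation replaces the spectral basis, the Galerkin scheme, the Wiener
chaos argument and the commutator estimate of \cite[Section 4]{BT}. It also gives
uniqueness in a larger class. The second replaces the martingale estimates of
\cite[Section 5]{BT}. The third replaces the two separate passages to the limit
in \cite[Sections 5 and 6]{BT}, and needs no density theorem for weighted Sobolev
spaces. No result of \cite{BT} is used. We rely on two textbook theorems, which
are stated in Section~\ref{sec:tools}.

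\subsection{Stochastic diffusion and singular limits}
Deterministic limits of equations with small-scale transport noise go back to
Galeati \cite{Gal}. Flandoli and Tahraoui \cite{FT} treated Hookean polymers in
the present scaling, where transport disappears and stretching survives. The
corresponding singular limit is due to Tahraoui \cite{Tah}. For the FENE model,
the only earlier proof we know is that of \cite{BT}.

Several of our ingredients are borrowed. From \cite{BT} we keep the weights
$m_\eps$ with their energy inequality, the use of a Hardy inequality when there is
no cut-off, and the use of a Poincar\'e inequality in the singular limit. In
particular, Section~\ref{sec:singular} is essentially their argument. Removing a
transport noise by its own flow is classical, see \cite[Chapter 6]{Kun} and
\cite{Kry}. Our proof of the weighted Poincar\'e inequality follows Dyda and
Kassmann \cite{DK}. The orthogonality argument is an elementary form of
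Kolmogorov's zero--one law. We have not seen it applied to these scaling limits,
although a related degeneracy of noises carried by a moving shell of modes is
noted in \cite[Remark 1.5]{GL}.

\subsubsection*{Structure of the paper}
Section~\ref{sec:notation} fixes the setting and Section~\ref{sec:results} states
the results. Well-posedness is proved in Section~\ref{sec:existence}. The limits
in $N$, $\eps$ and $\tau$ occupy Sections~\ref{sec:scaling}, \ref{sec:cutoff} and
\ref{sec:singular}.

\section{Notation, definitions and problem formulation}\label{sec:notation}

The operators $\nabla$ and $\Div$ without subscript act on $r$. We write
$(f,g)=\int_{\T^2\times D}f\cdot g\,dx\,dr$, $\delta=1-|r|^2$ and
$D_s=\{|r|<s\}$. Radial functions are identified with their profiles. A time
$T>0$ is fixed throughout.

\subsection{Weighted function spaces}
For $\eps>0$, let $\varphi_\eps:D\to[0,1]$ be smooth and radial, equal to $1$ for
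$|r|\le1-2\eps$ and to $0$ for $|r|\ge1-\eps$.\footnote{Radial symmetry is
implicit in \cite{BT}, where it is needed to define the weight of Section 6.}
The problem without cut-off corresponds to $\eps=0$ and $\varphi_0\equiv1$. For
$\eps\ge0$, set
\[
m_\eps(r)=\exp\Big(-\kappa\int_0^{|r|}
\frac{s\,ds}{(1-s^2)(1+\alpha\varphi_\eps(s)^2s^2)}\Big).
\]
Then $m_0=\mathbf Z\M_0$ and $\delta^{\kappa/2}\le m_\eps\le m_0\le1$.

For a weight $m$, let $\|u\|_m^2=\int_{\T^2\times D}|u|^2m\,dx\,dr$. The Hilbert
spaces $V_\eps\subset H_\eps$ consist of the functions $f=m_\eps u$ for which,
respectively,
\[
\|f\|_{V_\eps}^2=\|u\|_{m_\eps}^2+\|\nabla u\|_{m_\eps}^2
\qquad\text{and}\qquad \|f\|_{H_\eps}^2=\|u\|_{m_\eps}^2
\]
are finite. We use the same notation for vector fields. The spaces $V\subset H$
of \cite{BT} are defined likewise from the weight $\delta^{\kappa/2}$. For
$\eps>0$, the ratio $m_\eps/\delta^{\kappa/2}$ is smooth, positive and constant
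near $\partial D$. Hence $V_\eps=V$ and $H_\eps=H$, with equivalent norms.
Moreover,
\begin{equation}\label{eq:norms}
\|f\|_{H_0}\le\|f\|_{H_\eps}\le\|f\|_H .
\end{equation}

Our test functions form the set $\mathcal T_\eps$ of products
$\psi=\theta(x)\chi(r)$, with $\theta\in C^\infty(\T^2)$ and
$\int_D(\chi^2+|\nabla\chi|^2)m_\eps\,dr<\infty$. Note that
$\mathcal T_0\subset\mathcal T_\eps$ and $(f,\psi)=(f,m_\eps\psi)_{H_\eps}$. By
Fourier expansion in $x$, the span of $m_\eps\mathcal T_\eps$ is dense in
$V_\eps$, and so in $H_\eps$.

To a smooth matrix field $a$ on $D$ we associate the flux
\[
J[a]f=\frac{\kappa r}{\delta}f+(I+a)\nabla f .
\]
The matrix $\A(r)=\alpha(3|r|^2I-2r\otimes r)$ satisfies $0\le\A\le3\alpha I$ and
$\A r=\alpha|r|^2r$. The latter identity gives $J[\varphi_\eps^2\A]m_\eps=0$, and
therefore
\begin{equation}\label{eq:ground}
J[\varphi_\eps^2\A](m_\eps u)=m_\eps(I+\varphi_\eps^2\A)\nabla u .
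\end{equation}

\begin{lemma}[Hardy and Poincar\'e inequalities]\label{lem:HP}
Let $m=m_0$ and $mu\in V_0$.
\begin{enumerate}
\item If $h>1$, then $(h-1)\|u/\delta\|_m\le\|\nabla u\|_m+h\|u\|_m$.
\item If $\int_Dum\,dr=0$ for a.e.\ $x$, then $\|u\|_m^2\le C_P\|\nabla u\|_m^2$,
where $C_P=C_P(\kappa,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
\Div\Big(\frac{m\,r}{\delta}\Big)
=\frac m{\delta^2}\Big(2-\frac{\kappa|r|^2}{1+\alpha|r|^2}\Big)
\le\frac{2m}{\delta^2}\,(1-h+h\delta).
\]
For $s<1$ the field $u^2m\,r/\delta$ points out of $D_s$, so its divergence has a
non-negative integral over $D_s$. Consequently,
\[
(h-1)\int_{\T^2\times D_s}\frac{u^2}{\delta^2}\,m
\le\int_{\T^2\times D_s}\frac u\delta\,(r\cdot\nabla u+hu)\,m .
\]
Apply the Cauchy--Schwarz inequality and let $s\uparrow1$.

(2) Fix $x$ and let $c$ be the average of $u$ over $D_{1/2}$. The usual
Poincar\'e inequality gives $\int_{D_s}|u-c|^2\le C\int_{D_s}|\nabla u|^2$,
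uniformly in $s\in(\frac12,1)$. Integrating against $-m'(s)\,ds$ over this
interval, we obtain the same inequality on $D$ with the weight
$\min\{m,m(\frac12)\}$. This weight lies between $m(\frac12)\,m$ and $m$.
Finally, $\int_Du^2m\le\int_D|u-c|^2m$ because $\int_Dum=0$.
\end{proof}

\subsection{Definition of the noise coefficients}
Let $(W^k)_{k\in\mathbb Z^2\setminus\{0\}}$ be independent Brownian motions on a
complete filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$. If
$k_1>0$, or $k_1=0<k_2$, define
\[
\sigma_k=c_\tau\frac{k^\perp}{|k|^3}\cos(k\cdot x),\qquad
\sigma_{-k}=c_\tau\frac{k^\perp}{|k|^3}\sin(k\cdot x),\qquad
c_\tau^2=\frac{8\lambda}{\tau\pi\log2}.
\]
All sums over $k$ run over the shell $K_N=\{k\in\mathbb Z^2:N\le|k|\le2N\}$. The
velocity is $v=\sum_k\sigma_k\circ\dot W^k$, as in \cite{BT}. Clearly
$\Div_x\sigma_k=0$ and $(\sigma_k\cdot\nabla_x)\sigma_k=0$. Pairing $k$ with
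$-k$, and for the second identity also with $k^\perp$, we find
\begin{equation}\label{eq:noise}
\sum_k\sigma_k\otimes\nabla_x\sigma_k=0,\qquad
\sum_k\sigma_k\otimes\sigma_k=2\nu_NI,\qquad
\nu_N=\frac{c_\tau^2}8\sum_k|k|^{-4}\xrightarrow[N\to\infty]{}0 .
\end{equation}
Thus the operators $Q_k=\sigma_k\cdot\nabla_x$ are antisymmetric and
$\sum_kQ_k^2=2\nu_N\Delta_x$. The pairing of $k$ with $-k$ also shows that
\[
\A_N(r):=\frac\beta2\sum_k(\nabla_x\sigma_k\,r)\otimes(\nabla_x\sigma_k\,r)
=\frac{4\alpha}{\pi\log2}\sum_k\frac{(k\cdot r)^2}{|k|^6}\,k^\perp\otimes k^\perp
\]
does not depend on $x$. The last sum has at most $25N^2$ terms, each of norm at
most $N^{-2}$, and it is a Riemann sum over the annulus $1\le|\xi|\le2$. Hence
\begin{equation}\label{eq:AN}
0\le\A_N\le50\alpha I,\qquad
\A_N\longrightarrow\frac{4\alpha}{\pi}\int_{|e|=1}(e\cdot r)^2\,
e^\perp\otimes e^\perp\,de=\A .
\end{equation}
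The entries are quadratic polynomials in $r$, so the convergence holds in
$C^1(\overline D)$.

\subsection{Two classical theorems}\label{sec:tools}

\subsubsection*{Stochastic flows} (See \cite[Chapters 4 and 6]{Kun}.) The
$\sigma_k$ are finitely many smooth divergence-free fields. Hence
$dX=\sum_k\sigma_k(X)\circ dW^k$ generates a continuous flow $X_t$ of smooth
measure-preserving diffeomorphisms of $\T^2$, adapted to $(W^k)_{k\in K_N}$. For
$\theta\in C^\infty(\T^2)$ and $\Theta_t=\theta\circ X_t^{-1}$, one has in every
Sobolev space on $\T^2$
\begin{align}
d(\theta\circ X)&=\nu_N(\Delta_x\theta)\circ X\,dt+\sum_k(Q_k\theta)\circ X\,dW^k,
\label{eq:forward}\\
d\Theta&=\nu_N\Delta_x\Theta\,dt-\sum_kQ_k\Theta\,dW^k.\label{eq:inverse}
\end{align}

\subsubsection*{The variational theorem} (See \cite[Chapter II]{KR} or
\cite[Section 4.2]{LR}.) Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a
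Gelfand triple of separable Hilbert spaces. Let $L:\mathcal V\to\mathcal V'$ be
linear, and let $B_k(t,\omega):\mathcal V\to\mathcal H$ be finitely many
progressively measurable linear maps. Suppose that there are $c,C>0$ such that,
for all $t$, $\omega$ and $g\in\mathcal V$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
\|Lg\|_{\mathcal V'}^2+\sum_k\|B_kg\|_{\mathcal H}^2&\le C\|g\|_{\mathcal V}^2,\\
2\langle Lg,g\rangle+\sum_k\|B_kg\|_{\mathcal H}^2
&\le-c\|g\|_{\mathcal V}^2+C\|g\|_{\mathcal H}^2 .
\end{aligned}
\end{equation}
Then $dg=Lg\,dt-\sum_kB_kg\,dW^k$, $g(0)=g_0\in\mathcal H$, has a unique
progressively measurable solution in $L^2(\Omega\times(0,T);\mathcal V)$. It has
continuous paths in $\mathcal H$, and
\[
\E\sup_{t\le T}\|g\|_{\mathcal H}^2+\E\int_0^T\|g\|_{\mathcal V}^2\,dt
\le C'(c,C,T)\,\|g_0\|_{\mathcal H}^2 .
\]
When $B_k=0$ this is Lions' theorem, and
$\frac d{dt}\|g\|_{\mathcal H}^2=2\langle Lg,g\rangle$.

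\section{Main results}\label{sec:results}

Set $J_N=J[\varphi_\eps^2\A_N]$ and
$S_kf=\varphi_\eps(\nabla_x\sigma_k\,r)\cdot\nabla f$. The It\^o equation studied
in \cite{BT} is
\begin{equation}\label{eq:spde}
df=\Big(\frac1\beta\Div J_Nf+\nu_N\Delta_xf\Big)dt-\sum_k(Q_k+S_k)f\,dW^k,
\qquad f(0)=f_0,
\end{equation}
with the no-flux boundary condition. We call $\eps$ \textit{admissible} if
$\eps>0$, or if $\eps=0$ and
\begin{equation}\label{eq:small}
h>1,\qquad 50\,\alpha\,b\,(b+2)<1,\qquad\text{where } b=\frac{\kappa}{h-1}.
\end{equation}
For each $\kappa>2$, condition \eqref{eq:small} holds as soon as $\alpha$ is small
enough. It is the hypothesis of \cite[Theorem 15]{BT}, where $2\alpha$ is written
$k_T\beta$, with the threshold made explicit. The threshold depends on $\kappa$,
as it does in the proof given there.

\subsection{Existence and uniqueness of weak solutions}

\begin{definition}\label{def:sol}
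Let $\eps$ be admissible. A weak solution of \eqref{eq:spde} is an adapted process
$f\in L^2(\Omega\times(0,T);V_\eps)$, with weakly continuous paths in $H_\eps$,
such that for each $\psi\in\mathcal T_\eps$, a.s.\ for all $t$,
\begin{equation}\label{eq:weak}
\begin{aligned}
(f(t)-f_0,\psi)+\frac1\beta\int_0^t(J_Nf,\nabla\psi)\,ds
&=\nu_N\int_0^t(f,\Delta_x\psi)\,ds\\
&\quad+\sum_k\int_0^t\big[(f,Q_k\psi)-(S_kf,\psi)\big]dW^k .
\end{aligned}
\end{equation}
\end{definition}

All these terms are well defined by Lemma~\ref{lem:coercive} below.

\begin{theorem}[Existence and uniqueness]\label{thm:wp}
Let $\eps$ be admissible, $f_0\in H_\eps$ and $N\ge1$. Then \eqref{eq:spde} has a
unique weak solution $f_N^\eps$. It has continuous paths in $H_\eps$, and it is
adapted to the completed filtration of $(W^k)_{k\in K_N}$. With $C$ independent
of $N$,
\begin{equation}\label{eq:bound}
\E\sup_{t\le T}\|f_N^\eps\|_{H_\eps}^2
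+\E\int_0^T\big(\|f_N^\eps\|_{V_\eps}^2+\|J_Nf_N^\eps\|_{H_\eps}^2\big)dt
\le C\|f_0\|_{H_\eps}^2 .
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:existence}.
\end{proof}

\begin{remark}
The process $f_N^\eps$ is the \textit{quasi-regular weak solution} of \cite{BT}.
There the test function is $\psi$ times the weight, and $-(S_kf,\psi)$ is written
as $(f,(\nabla_x\sigma_k\,r)\cdot\nabla(\varphi_\eps\psi))$. The two expressions
agree, since $\Div(\nabla_x\sigma_k\,r)=0$ and no boundary term appears. For
$\eps>0$ this is due to the cut-off, and for $\eps=0$ to the integrability of
$f\psi/\delta$ given by Lemma~\ref{lem:HP}(1). So every quasi-regular weak
solution is a weak solution in our sense. Conversely, $f_N^\eps$ has the required
integrability by \eqref{eq:bound}, and \eqref{eq:weak} extends to their test
functions by Fourier expansion in $x$. Their one additional requirement is an
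equation for $\E[f_N^\eps e]$, where $e$ is a stochastic exponential with
deterministic integrand. It follows from \eqref{eq:weak} by It\^o's product rule
and taking expectations.
\end{remark}

\subsection{Scaling limit, removal of the cut-off and singular limit}
Let $\eps\ge0$ and $f_0\in H_\eps$, with no condition on the parameters. By
\eqref{eq:ground} and Lions' theorem, there is a unique
$f^\eps\in L^2(0,T;V_\eps)$ such that
\begin{equation}\label{eq:limit}
(f^\eps(t)-f_0,\psi)+\frac1\beta\int_0^t(J[\varphi_\eps^2\A]f^\eps,\nabla\psi)\,ds=0
\qquad\text{for all }\psi\in\mathcal T_\eps,\ t\in[0,T].
\end{equation}
It belongs to $C([0,T];H_\eps)$ and satisfies
\begin{equation}\label{eq:energy}
\frac d{dt}\|f^\eps\|_{H_\eps}^2\le-\frac2\beta\|\nabla(f^\eps/m_\eps)\|_{m_\eps}^2 .
\end{equation}

\begin{theorem}[Stochastic scaling limit]\label{thm:N}
Let $\eps$ be admissible and $f_0\in H_\eps$. For every $t\in[0,T]$,
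$f_N^\eps(t)\rightharpoonup f^\eps(t)$ in $L^2(\Omega;H_\eps)$ as
$N\uparrow\infty$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:scaling}.
\end{proof}

\begin{theorem}[Removal of the cut-off]\label{thm:eps}
Let $f_0\in H$. For every $t\in[0,T]$, $f^\eps(t)\rightharpoonup f^0(t)$ in $H_0$
as $\eps\downarrow0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:cutoff}.
\end{proof}

We now let the initial datum $f_{\tau,0}$ depend on $\tau$, and write
$f_{\tau,N}^\eps$ and $f_\tau^\eps$ for the corresponding solutions. The map
$\Pi f=(\int_Df\,dr)\otimes\M_0$ is the orthogonal projection of $H_0$ onto
$L^2(\T^2)\otimes\M_0$.

\begin{theorem}[Singular limit]\label{thm:tau}
Let $f_{\tau,0},f_0\in H_0$. Then
\begin{align*}
\int_0^T\|f_\tau^0(t)-\Pi f_0\|_{H_0}^2\,dt
&\le\frac{C_P\zeta\tau}2\|f_{\tau,0}\|_{H_0}^2+T\|f_{\tau,0}-f_0\|_{H_0}^2,\\
\sup_{t\le T}\|f_\tau^0(t)-\Pi f_0\|_{H_0}&\le\|f_{\tau,0}-\Pi f_0\|_{H_0}.
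\end{align*}
\end{theorem}

\begin{proof}
See Section~\ref{sec:singular}.
\end{proof}

Together, these results give the main theorem \cite[Theorem 21 and Remark 22]{BT}.

\begin{theorem}[Butori--Tahraoui]\label{thm:main}
Let $\kappa,\lambda,\zeta>0$. Assume that $f_{\tau,0}\to f_0$ in $H_0$ as
$\tau\downarrow0$, and set $\rho_0=\int_Df_0\,dr$. The following iterated limits
exist in the weak topology of $L^2(0,T;L^2(\Omega;H_0))$.
\begin{itemize}
\item If $f_{\tau,0}\in H$ for every $\tau$, then
$\displaystyle\lim_{\tau\downarrow0}\lim_{\eps\downarrow0}\lim_{N\uparrow\infty}
f_{\tau,N}^\eps=\rho_0\otimes\M_0$.
\item If \eqref{eq:small} holds, then
$\displaystyle\lim_{\tau\downarrow0}\lim_{N\uparrow\infty}
f_{\tau,N}^0=\rho_0\otimes\M_0$.
\end{itemize}
If in addition $f_0=\rho_0\otimes\M_0$, both statements hold at every
$t\in[0,T]$ in the weak topology of $L^2(\Omega;H_0)$.
\end{theorem}

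\begin{proof}
By \eqref{eq:norms}, Theorems~\ref{thm:N} and \ref{thm:eps} show that in both
cases the inner limits exist weakly in $L^2(\Omega;H_0)$ at each $t$, and lead to
$f_\tau^0(t)$. The bounds \eqref{eq:bound} and
$\|f_\tau^\eps(t)\|_{H_0}\le\|f_{\tau,0}\|_H$, the latter from \eqref{eq:norms}
and \eqref{eq:energy}, allow us to integrate in $t$ by dominated convergence.
Since $\Pi f_0=\rho_0\otimes\M_0$, Theorem~\ref{thm:tau} gives the outer limit.
\end{proof}

\section{Existence and uniqueness of weak solutions (Theorem \ref{thm:wp})}
\label{sec:existence}

Fix an admissible $\eps$ and write $m=m_\eps$, $\varphi=\varphi_\eps$. Define
$L:V_\eps\to V_\eps'$ by
\[
\langle Lf,\phi\rangle=-\frac1\beta\big(J_Nf,\nabla(\phi/m)\big).
\]
We first show that the part of \eqref{eq:spde} acting on $r$ is coercive. We then
remove the part acting on $x$.

\subsection{The coercivity estimate}

\begin{lemma}\label{lem:coercive}
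There are $c,C>0$, independent of $N$, such that for all $f\in V_\eps$
\begin{align*}
\|J_Nf\|_{H_\eps}^2+\sum_k\|S_kf\|_{H_\eps}^2&\le C\|f\|_{V_\eps}^2,\\
2\langle Lf,f\rangle+\sum_k\|S_kf\|_{H_\eps}^2
&\le-c\|f\|_{V_\eps}^2+C\|f\|_{H_\eps}^2 .
\end{align*}
\end{lemma}

\begin{proof}
Write $f=mu$, $p=\varphi\nabla u$ and $z=\varphi u\nabla\log m$, so that
$\varphi\nabla f=m(p+z)$. Since $|\nabla\log m|\le\kappa/\delta$, the cut-off and
Lemma~\ref{lem:HP}(1) give, respectively,
\begin{equation}\label{eq:z}
\|z\|_m\le\frac\kappa\eps\|u\|_m\quad\text{if }\eps>0,\qquad
\|z\|_m\le b\|\nabla u\|_m+bh\|u\|_m\quad\text{if }\eps=0 .
\end{equation}
By \eqref{eq:ground} and the definition of $\A_N$,
\[
J_Nf=m\big[\nabla u+\varphi\A_N(p+z)-\varphi\A z\big],\qquad
\frac\beta2\sum_k\|S_kf\|_{H_\eps}^2=\big(m\A_N(p+z),p+z\big).
\]
With \eqref{eq:AN} and \eqref{eq:z}, these formulas give the first inequality.
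They also give
\begin{align*}
\beta\langle Lf,f\rangle+\frac\beta2\sum_k\|S_kf\|_{H_\eps}^2
&=-\|\nabla u\|_m^2+\big(m(\A+\A_N)p,z\big)+(m\A_Nz,z)\\
&\le-\|\nabla u\|_m^2+50\alpha\big(2\|\nabla u\|_m\|z\|_m+\|z\|_m^2\big).
\end{align*}
By \eqref{eq:z}, the last line is at most
$-c_0\|\nabla u\|_m^2+C\|u\|_m(\|\nabla u\|_m+\|u\|_m)$. Here $c_0=1$ if
$\eps>0$, and $c_0=1-50\alpha b(b+2)>0$ if $\eps=0$. Young's inequality completes
the proof.
\end{proof}

\subsection{Passage to the frame of the fluid}
Let $U_tf(x,r)=f(X_t(x),r)$. As $X_t$ preserves the measure, $U_t$ is unitary on
$H_\eps$ and on $V_\eps$. It is adapted and strongly continuous in $t$. It commutes
with $\nabla$ and $J_N$, which do not involve $x$, so
$\langle LU_tf,U_tf\rangle=\langle Lf,f\rangle$. By Lemma~\ref{lem:coercive}, the
operators $L$ and $B_k=U_tS_kU_t^{-1}$ therefore satisfy \eqref{eq:hyp}, uniformly
in $N$. The variational theorem gives a unique solution of
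\begin{equation}\label{eq:lagr}
dg=Lg\,dt-\sum_kU_tS_kU_t^{-1}g\,dW^k,\qquad g(0)=f_0 .
\end{equation}
That theorem applies equally in the completed filtration of $(W^k)_{k\in K_N}$,
so by uniqueness $g$ is adapted to it. Thus $U_t^{-1}g(t)$ has the continuity, the
measurability and the bound stated in Theorem~\ref{thm:wp}. The next lemma
completes the proof.

\begin{lemma}
Let $f$ have the regularity of Definition~\ref{def:sol}, with $f(0)=f_0$. Then
$f$ satisfies \eqref{eq:weak} if and only if $g(t)=U_tf(t)$ satisfies
\eqref{eq:lagr}.
\end{lemma}

\begin{proof}
Fix a factor $\chi(r)$ as in the definition of $\mathcal T_\eps$, and set
\[
w=\int_Df\chi\,dr,\qquad q=-\frac1\beta\int_DJ_Nf\cdot\nabla\chi\,dr,\qquad
s_k=\int_D\chi\,S_kf\,dr .
\]
By Lemma~\ref{lem:coercive}, these are square integrable processes with values in
$L^2(\T^2)$. By the first identity in \eqref{eq:noise}, $\sum_ks_k\sigma_k=0$.
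Equations \eqref{eq:weak} and \eqref{eq:lagr} say, respectively, that for every
$\chi$
\begin{align}
dw&=(q+\nu_N\Delta_xw)\,dt-\sum_k(Q_kw+s_k)\,dW^k
&&\text{in }H^{-2}(\T^2),\label{eq:E}\\
d(w\circ X)&=(q\circ X)\,dt-\sum_k(s_k\circ X)\,dW^k
&&\text{in }L^2(\T^2).\label{eq:L}
\end{align}
Let $\langle\cdot,\cdot\rangle_x$ be the pairing on $\T^2$ and let
$\theta\in C^\infty(\T^2)$.

Assume \eqref{eq:E}. We have
$\langle w\circ X,\theta\rangle_x=\langle w,\Theta\rangle_x$. It\^o's product rule
in $H^{-2}\times H^2$ and \eqref{eq:inverse} yield
\begin{align*}
d\langle w,\Theta\rangle_x
&=\Big[\langle q,\Theta\rangle_x+2\nu_N\langle w,\Delta_x\Theta\rangle_x
+\sum_k\langle Q_kw+s_k,Q_k\Theta\rangle_x\Big]dt\\
&\qquad-\sum_k\big[\langle Q_kw+s_k,\Theta\rangle_x
+\langle w,Q_k\Theta\rangle_x\big]dW^k\\
&=\langle q,\Theta\rangle_x\,dt-\sum_k\langle s_k,\Theta\rangle_x\,dW^k .
\end{align*}
Here we used the antisymmetry of $Q_k$, $\sum_kQ_k^2=2\nu_N\Delta_x$ and
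$\sum_ks_k\sigma_k=0$. This is \eqref{eq:L}.

Assume \eqref{eq:L}. We have
$\langle w,\theta\rangle_x=\langle w\circ X,\theta\circ X\rangle_x$. The product
rule in $L^2$ and \eqref{eq:forward} yield
\begin{align*}
d\langle w,\theta\rangle_x
&=\Big[\langle q,\theta\rangle_x+\nu_N\langle w,\Delta_x\theta\rangle_x
-\sum_k\langle s_k,Q_k\theta\rangle_x\Big]dt\\
&\qquad+\sum_k\big[\langle w,Q_k\theta\rangle_x-\langle s_k,\theta\rangle_x\big]dW^k .
\end{align*}
The sum in the drift vanishes, and this is \eqref{eq:E}.
\end{proof}

\section{Diffusion scaling limit as \texorpdfstring{$N\uparrow\infty$}{N grows}
(Theorem \ref{thm:N})}\label{sec:scaling}

The following deterministic lemma serves both here and in the next section.

\begin{lemma}\label{lem:flux}
Let $\eps\ge0$ and $f_0\in H_\eps$. Let $a_j$ be smooth matrix fields converging
to $a=\varphi_\eps^2\A$ in $C^1_{\mathrm{loc}}(D)$. Suppose that the measurable
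maps $F_j:[0,T]\to H_\eps$ satisfy
\begin{equation}\label{eq:flux1}
\sup_j\Big(\sup_{t\le T}\|F_j(t)\|_{H_\eps}^2
+\int_0^T\|J[a_j]F_j\|_{H_\eps}^2\,dt\Big)<\infty
\end{equation}
and, for all $\psi\in\mathcal T_\eps$ and $t\in[0,T]$,
\begin{equation}\label{eq:flux2}
(F_j(t)-f_0,\psi)+\frac1\beta\int_0^t(J[a_j]F_j,\nabla\psi)\,ds\longrightarrow0 .
\end{equation}
Then $F_j(t)\rightharpoonup f^\eps(t)$ in $H_\eps$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which
$J[a_j]F_j\rightharpoonup G$ in $L^2(0,T;H_\eps)$. Along it, \eqref{eq:flux1} and
\eqref{eq:flux2} show that $F_j(t)$ has a weak limit $F(t)$ in $H_\eps$ for every
$t$, and that
\[
(F(t)-f_0,\psi)+\frac1\beta\int_0^t(G,\nabla\psi)\,ds=0
\qquad\text{for all }\psi\in\mathcal T_\eps .
\]
Since $a_j\to a$ in $C^1_{\mathrm{loc}}(D)$, one integration by parts shows that
$J[a_j]F_j\to J[a]F$ in the sense of distributions on $(0,T)\times\T^2\times D$.
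By \eqref{eq:ground},
\[
G=J[a]F=m_\eps(I+a)\nabla(F/m_\eps).
\]
As $a\ge0$, we get $|\nabla(F/m_\eps)|\le|G|/m_\eps$, so $F\in L^2(0,T;V_\eps)$.
Hence $F$ solves \eqref{eq:limit}, and $F=f^\eps$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
\textit{The mean.} Take $F_N=\E f_N^\eps$ and $a_N=\varphi_\eps^2\A_N$. The
matrices converge by \eqref{eq:AN}, and \eqref{eq:flux1} follows from
\eqref{eq:bound}. Taking expectations in \eqref{eq:weak} gives \eqref{eq:flux2},
because $\nu_N\to0$. By Lemma~\ref{lem:flux},
$\E f_N^\eps(t)\rightharpoonup f^\eps(t)$ in $H_\eps$.

\textit{The fluctuation.} The centred variables
$Y_N=f_N^\eps(t)-\E f_N^\eps(t)$ are bounded in the Hilbert space
$L^2(\Omega;H_\eps)$. If $N'>2N$, the shells $K_N$ and $K_{N'}$ are disjoint. By
Theorem~\ref{thm:wp}, $Y_N$ and $Y_{N'}$ are then independent, hence orthogonal.
So every subsequence of $(Y_N)$ contains a bounded orthogonal sequence, and such a
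sequence tends weakly to zero. Therefore $Y_N\rightharpoonup0$.
\end{proof}

\begin{remark}
The weak convergence in Theorem~\ref{thm:main} is thus equivalent to that of the
means. Although it is not needed above, Lemma~\ref{lem:flux} also shows that each
observable $(f_N^\eps(t),\phi)_{H_\eps}$ converges in the \textit{norm} of
$L^2(\Omega)$, if one adds the usual estimate from \cite{Gal,BT}. The families
$(\sigma_k)_{k\in K_N}$ and $(\nabla_x\sigma_k)_{k\in K_N}$ are orthogonal in
$L^2(\T^2)$, with norms $O(N^{-1})$. By Bessel's inequality, \eqref{eq:z} and
\eqref{eq:bound}, the stochastic integral in \eqref{eq:weak} is $O(N^{-1})$ in
$L^2(\Omega)$. So for any centred real variables $Z_N$ with $\E Z_N^2\le1$, the
lemma applies to $\E[Z_Nf_N^\eps]$ with zero initial datum. Taking for $Z_N$ the
normalization of $(Y_N,\phi)_{H_\eps}$ shows that the variance of the observable
tends to zero.
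\end{remark}

\section{Removing the cut-off (Theorem \ref{thm:eps})}\label{sec:cutoff}

Let $\eps_j\downarrow0$. We apply Lemma~\ref{lem:flux} in $H_0$, with
$F_j=f^{\eps_j}$ and $a_j=\varphi_{\eps_j}^2\A$. On each compact subset of $D$,
$a_j=\A$ for large $j$. The left-hand side of \eqref{eq:flux2} vanishes, because
$\mathcal T_0\subset\mathcal T_{\eps_j}$. Finally, \eqref{eq:norms},
\eqref{eq:ground} and \eqref{eq:energy} give $\|f^\eps(t)\|_{H_0}\le\|f_0\|_H$ and
\[
\int_0^T\|J[\varphi_\eps^2\A]f^\eps\|_{H_0}^2\,dt
\le(1+3\alpha)^2\int_0^T\|\nabla(f^\eps/m_\eps)\|_{m_\eps}^2\,dt
\le(1+3\alpha)^2\,\frac\beta2\,\|f_0\|_H^2 .
\]
This is \eqref{eq:flux1}, and the theorem follows.\qed

\section{Singular limit as \texorpdfstring{$\tau\downarrow0$}{tau vanishes} and
stationary density (Theorem \ref{thm:tau})}\label{sec:singular}

All norms in this section are those of $H_0$. Taking $\psi=\theta(x)$ in
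\eqref{eq:limit} gives $\Pi f_\tau^0(t)=\Pi f_{\tau,0}$. By \eqref{eq:ground},
this function is a stationary solution. Hence $(I-\Pi)f_\tau^0$ also solves the
limit equation, and its integral over $D$ vanishes for a.e.\ $x$. By
\eqref{eq:energy} and Lemma~\ref{lem:HP}(2), its squared norm decays at least at
the exponential rate $2/(C_P\beta)$. Since $\beta=\zeta\tau$, Pythagoras' theorem
gives
\[
\|f_\tau^0(t)-\Pi f_0\|^2
\le e^{-2t/(C_P\zeta\tau)}\|(I-\Pi)f_{\tau,0}\|^2+\|\Pi(f_{\tau,0}-f_0)\|^2 .
\]
Integration in $t$ yields the first estimate. The right-hand side is largest at
$t=0$, where it equals $\|f_{\tau,0}-\Pi f_0\|^2$. This yields the second.\qed

\end{document}
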